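# Denominators in quantum cohomology and the divisor axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the genus zero axioms of Gromov–Witten theory cannot in general be satisfied over the integers, or over any field of positive characteristic. On the blow-up of $\mathbf P^n$ at two points, $n\ge4$, a graded associative quantum product which obeys the divisor axiom and counts unobstructed curves correctly exists only over rings containing $\mathbf Q$. In particular, every prime occurs in the denominator of a three-point Gromov–Witten invariant of this manifold. For odd primes, the same happens in every birational class of dimension at least five. The obstruction comes from the $p$-curvature of the quantum connection.

## 0. Introduction

We give negative answers to two questions about the genus zero three-point correlators of a complex projective manifold $V$.

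(i) *Are these correlators integers, at least after inverting finitely many primes depending on $V$?*

(ii) *Can they be replaced by integer valued correlators which satisfy the same axioms and agree with the ordinary curve count wherever it is transversal?*

For semipositive manifolds, in particular for Fano manifolds and in dimension at most three, the correlators are integers ([RT], [MS]). This is what allows the quantum connection to be reduced modulo $p$ in [C] and [PS]. In general, multiple covers force one to define the correlators over $\mathbf Q$.

Fukaya and Ono [FO] proposed integer valued substitutes, which were constructed by Bai and Xu [BX]. There are also theories with values in $K$-theory and other generalized cohomology theories ([L], [AMS]), which obey modified axioms. Our result shows that some modification of the axioms is unavoidable, however the integer invariants are constructed.

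The closest earlier work is Gathmann's [Ga]. He gave an algorithm for the correlators of point blow-ups of $\mathbf P^n$, and found that they need not be enumerative when $n\ge4$ and at least two points are blown up. Any single fractional value can be found by that algorithm, and we claim no novelty for such values. The new assertions concern all primes at once and all theories satisfying the axioms.

The argument runs as follows. In characteristic zero, two-point descendants give a linear transformation which conjugates the quantum connection to the classical one. It can be computed recursively from the three-point correlators ([Gi], [KM2]). In characteristic $p$, the recursion can break down only at curve classes divisible by $p$, and at those of sufficiently negative Chern number it survives for reasons of degree. In the resulting range, the $p$-th quantum powers of divisors must satisfy the classical monomial relations. This is Theorem 1.2.

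In §2 we violate this condition, using only two families of unobstructed curves. The main result is Theorem 2.1. In §3 we check the case $p=2$ by hand and discuss consequences and the remaining cases.

## §1. Quantum products in positive characteristic

**1.1. The setting.** Let $V$ be a connected complex projective manifold of dimension $n$. Put $H=H^{ev}(V,\mathbf Z)/(tors)$, with its unimodular Poincaré pairing. We give $H^{2i}$ degree $i$.

Let $B\subset H_2(V,\mathbf Z)/(tors)$ be the semigroup of effective classes, including $0$. We write $\beta\le\beta_0$ if $\beta$ and $\beta_0-\beta$ both lie in $B$. For fixed $\beta_0$ there are finitely many such $\beta$. Divisibility of a class always refers to the lattice $H_2(V,\mathbf Z)/(tors)$. Put $c_1(\beta)=(c_1(V),\beta)$.

Call $\beta$ *regular* if every stable map $\varphi:C\to V$ in $\overline M_{0,3}(V,\beta)$ has $H^1(C,\varphi^*T_V)=0$ and no nontrivial automorphisms. The moduli space is then a smooth projective variety of the expected dimension $n+c_1(\beta)$.

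Let $R$ be a commutative ring, and let $\langle u,v,w\rangle_\beta$, $\beta\in B$, be symmetric trilinear forms on $H$ with values in $R$. Define
$$
(u*_\beta v,w)=\langle u,v,w\rangle_\beta,\qquad u*v=\sum_{\beta\in B}q^\beta\,u*_\beta v .
$$
We call $*$ a *quantum product over $R$* if the following conditions hold.

(A) *Algebra.* The product is associative with identity $1$, and $*_0$ is the cup product. The operation $*_\beta$ lowers the total degree by $c_1(\beta)$.

(D) *Divisors.* For $D,D'\in H^2(V,\mathbf Z)$ and all $u,\beta$,
$$
(D,\beta)\,D'*_\beta u=(D',\beta)\,D*_\beta u .
$$

(N) *Normalization.* If $\beta$ is regular, then $\langle u,v,w\rangle_\beta$ is the integral of $ev_1^*u\cup ev_2^*v\cup ev_3^*w$ over $\overline M_{0,3}(V,\beta)$.

(S) *Support.* If the image of $\overline M_{0,3}(V,\beta)$ in $V^3$ has dimension less than $n+c_1(\beta)$, then $*_\beta=0$.

Conditions (A) and (D) follow, over any ring, from the axioms of [KM1]. For (D), apply the divisor axiom in two ways to $\langle D,D',u,v\rangle_\beta$. Conditions (N) and (S) hold whenever the correlators are integrals over homology classes of the moduli spaces which have the expected dimension and equal the fundamental class in the regular case. By [B], the usual correlators define a quantum product over $\mathbf Q$.

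For the rest of this section, $R=k$ is a field of characteristic $p>0$. For $\beta_0\in B$ put
$$
\Lambda(\beta_0)=k[B]/(q^\beta:\ \beta\not\le\beta_0).
$$

**1.2. Theorem.** *Let $*$ satisfy (A) and (D) over $k$. Let $\beta_0\in B$, and assume that*
$$
c_1(\beta)<3-n\quad\text{for every nonzero }\beta\le\beta_0\text{ divisible by }p. \tag{1}
$$
*If $D_1,\dots,D_m\in H^2(V,\mathbf Z)$ and $D_1\cup\dots\cup D_m=0$, then*
$$
(D_1*\dots*D_m)^{*p}=0\quad\text{in } H\otimes\Lambda(\beta_0). \tag{2}
$$

To prove this, write $A_{D,\beta}$ for the operator $D*_\beta$, and put $\partial_Dq^\beta=(D,\beta)q^\beta$. On $H\otimes\Lambda(\beta_0)[z,z^{-1}]$ consider the operators
$$
\nabla_D=z\partial_D+\sum_\beta q^\beta A_{D,\beta},\qquad \nabla^0_D=z\partial_D+A_{D,0}.
$$
The $\nabla_D$ commute with each other by (A) and (D). The $\nabla^0_D$ also commute with each other.

**1.3. Lemma.** *Under assumption (1), there is an operator*
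$$
T=\sum_{\beta\le\beta_0}q^\beta T_\beta,\qquad T_0=\mathrm{id},\quad T_\beta\in\mathrm{End}(H)\otimes k[z,z^{-1}],
$$
*such that $\nabla^0_DT=T\nabla_D$ for all $D\in H^2(V,\mathbf Z)$.*

**Proof.** For $\beta\ne0$, the coefficient of $q^\beta$ in the required identity is
$$
L_D(T_\beta)=R_D, \tag{3}
$$
where
$$
L_D(U)=z(D,\beta)\,U+[A_{D,0},U],\qquad
R_D=\sum_{\beta'+\beta''=\beta,\ \beta''\ne0}T_{\beta'}A_{D,\beta''}.
$$
In characteristic zero, this is the recursion for two-point descendants of [Gi] and [KM2].

By a *word of class $\beta$* we mean a composition of operators $A_{D,\beta_i}$, with varying $D$ and with $\beta_i=0$ allowed, such that $\sum\beta_i=\beta$. We solve (3) by induction on $\beta$, proving at the same time that $T_\beta$ is a $k[z,z^{-1}]$-linear combination of words of class $\beta$. By the inductive assumption, every $R_D$ is such a combination.

*Suppose that $\beta$ is not divisible by $p$.* Choose $D'$ with $(D',\beta)\ne0$ in $k$. Since $A_{D',0}$ is nilpotent, $L_{D'}$ is invertible, and its inverse is a polynomial in $z^{-1}$ and $\mathrm{ad}\,A_{D',0}$. Put $T_\beta=L_{D'}^{-1}(R_{D'})$. This is a combination of words of class $\beta$.

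We must check (3) for the other $D$. Work over $\Lambda(\beta)$, and let $T'$ be the sum of the terms $q^{\beta'}T_{\beta'}$ with $\beta'\le\beta$, $\beta'\ne\beta$. The operations $\delta_D(U)=\nabla^0_DU-U\nabla_D$ commute with each other. Moreover,
$$
\delta_D(T')=-q^\beta R_D,\qquad \delta_D(q^\beta U)=q^\beta L_D(U)
$$
for $U\in \mathrm{End}(H)\otimes k[z,z^{-1}]$. Hence $L_{D'}(R_D)=L_D(R_{D'})$. Since $L_D$ commutes with $L_{D'}$, this gives (3).

*Suppose that $\beta$ is divisible by $p$.* We claim that every word of class $\beta$ vanishes.

If $\beta_i\ne0$, then $A_{D,\beta_i}(1)=0$, because $1$ is the identity. By the symmetry of the correlators, the image of $A_{D,\beta_i}$ then has no component of degree $n$. Consider the part of a word which runs from its first to its last factor with $\beta_i\ne0$. It kills degree $0$ and takes values in degrees at most $n-1$. So if it is nonzero, it raises the degree by at most $n-2$.

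On the other hand, each factor raises the degree by $1-c_1(\beta_i)$. Thus this part raises it by at least $1-c_1(\beta)$, which exceeds $n-2$ by (1). This proves the claim. All $R_D$ therefore vanish, and we take $T_\beta=0$. ∎

**1.4. Proof of Theorem 1.2.** We use the $p$-curvature operators
$$
\Psi_D=\nabla_D^p-z^{p-1}\nabla_D,\qquad \Psi^0_D=(\nabla^0_D)^p-z^{p-1}\nabla^0_D .
$$
For the general notion see [K], and for its use in quantum cohomology see [JL], [C], [PS].

The operators $z\partial_D$ and $A_{D,0}$ commute, and $\partial_D^p=\partial_D$ by Fermat's theorem. Hence $\Psi^0_D$ is cup product with $D^p-z^{p-1}D$, which is a multiple of $D$. It follows that $\Psi^0_{D_1}\cdots\Psi^0_{D_m}=0$.

The operator $T$ of Lemma 1.3 is invertible, so $\Psi_{D_1}\cdots\Psi_{D_m}=0$ as well. Each $\nabla_D$ preserves $H\otimes\Lambda(\beta_0)[z]$, and modulo $z$ it is quantum multiplication by $D$. Therefore $\Psi_D$ modulo $z$ is quantum multiplication by $D^{*p}$. Applying the product of the $\Psi_{D_i}$ to $1$ and reducing modulo $z$, we obtain (2). ∎

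## §2. Manifolds without integral quantum products

**2.1. Theorem.** *a) Let $W\to Y$ be the projectivization of a rank two vector bundle on a projective manifold, with $n=\dim W\ge4$. Let $V$ be the blow-up of $W$ at one or more points lying in distinct fibers. Then $V$ has a quantum product over a ring $R$ if and only if $R$ is a $\mathbf Q$-algebra.*

*b) Let $X$ be any projective manifold of dimension $n\ge5$. There is a manifold $V$, obtained from $X$ by three blow-ups with smooth centers, which has no quantum product over any field of odd characteristic $p$. If $n\ge6$, it has none in characteristic $2$ either.*

**2.2. Corollary.** *Let $V$ be the blow-up of $\mathbf P^n$ at $s$ distinct points. Consider the subring of $\mathbf Q$ generated by its genus zero three-point Gromov–Witten invariants with integral insertions. This ring is $\mathbf Z$ if $n\le3$ or $s\le1$. In all other cases it is $\mathbf Q$.*

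**Proof.** If $n\le3$ or $s\le1$, then $V$ has a semipositive Kähler form. The symplectic correlators are then integers ([RT], [MS]), and they agree with the algebraic ones [LT].

In the remaining cases we may assume, by deformation invariance, that no three of the points are collinear. The blow-up of one point is a $\mathbf P^1$-bundle over $\mathbf P^{n-1}$, and the other points lie in distinct fibers. The usual correlators define a quantum product over the ring which they generate, so Theorem 2.1 a) applies. ∎

We now prepare the proof of the theorem. Let $V$ be the blow-up of a projective manifold along a connected smooth center $Z$ of codimension $r\ge2$. Let $j:E\to V$ be the exceptional divisor, $F\cong\mathbf P^{r-1}$ a fiber of $E\to Z$, $x$ the hyperplane class of $F$, and $\gamma$ the class of a line in $F$. We have $c_1(\gamma)=r-1$.

An effective class $\le b\gamma$ is contracted by the blow-down, and hence is a multiple of $\gamma$. Thus any quantum product over $k$ gives an associative product
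$$
u\circ v=\sum_{b\ge0}Q^b\,u*_{b\gamma}v .
$$
The following computation is standard. We include it to show that it uses only the axioms.

**2.3. Lemma.** *Restriction to $F$ is a ring homomorphism from $(H\otimes k[Q],\circ)$ to $k[x,Q]/(x^r+Qx)$, where $H^*(F)$ is identified with the span of $1,x,\dots,x^{r-1}$.*

**Proof.** For $b\ge1$, a stable map of class $b\gamma$ lands in a fiber of $E$. The image of $\overline M_{0,3}(V,b\gamma)$ in $V^3$ therefore lies in $E\times_ZE\times_ZE$, which has dimension $n+2r-3$. For $b\ge2$ this is less than $n+b(r-1)$, and $*_{b\gamma}=0$ by (S).

The class $\gamma$ is regular, since the restriction of $T_V$ to a line in $F$ is an extension of $\mathcal O(-1)$ by a globally generated bundle. The space $\overline M_{0,3}(V,\gamma)$ is a fiber bundle over $Z$ with fiber $\overline M_{0,3}(\mathbf P^{r-1},1)$. By (N),
$$
u*_\gamma v=j_*\delta,\qquad \delta=ev_{3*}(ev_1^*u\cup ev_2^*v)\in H^*(E). \tag{4}
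$$
The formation of $\delta$ commutes with restriction to $F$. If $u|_F=x^a$ and $v|_F=x^{a'}$ with $a,a'<r$, the count of lines in projective space gives $\delta|_F=x^{a+a'-r}$ for $a+a'\ge r$, and $\delta|_F=0$ otherwise. Finally, $(j_*\delta)|_F=-x\,\delta|_F$. Together with the cup product, this is the multiplication table of $k[x,Q]/(x^r+Qx)$. ∎

**2.4. Proposition.** *In this situation, let $\ell\in B$, let $h,h'\in H^2(V,\mathbf Z)$, and let $p$ be a prime with $p(r-3)>n-3$. Put $\beta_0=p\ell+(p-1)\gamma$. Assume the following.*

*(a) The effective one-cycles of class $\ell$ are exactly the fibers of a smooth $\mathbf P^1$-bundle $S\subset V$, whose base may be a point. Their normal bundle in $V$ is $\mathcal O^{n-r}\oplus\mathcal O(-1)^{r-1}$, and $[S]|_F=x^{r-1}$.*

*(b) $h\cup h'=0$ and $(h,\ell)=(h',\ell)=1$.*

*(c) The only nonzero class $\beta\le\beta_0$ divisible by $p$ is $p\ell$.*

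*Then $V$ has no quantum product over a field of characteristic $p$.*

**Proof.** Suppose that it has one. By (a), $c_1(p\ell)=p(3-r)<3-n$. So (c) implies (1), and Theorem 1.2 gives $(h*h')^{*p}=0$ over $\Lambda(\beta_0)$.

Write $h*h'=\sum_{\beta\ne0}q^\beta\alpha_\beta$. The class $\ell$ is regular by (a). Hence (N) gives
$$
\alpha_\ell=(h,\ell)(h',\ell)\,[S]=[S].
$$
Raising to the $p$-th power is additive, and by (c) we have $q^{p\beta}=0$ for $\beta\ne0,\ell$. Therefore
$$
0=(h*h')^{*p}=q^{p\ell}\,[S]^{*p}.
$$
Taking the coefficient of $q^{\beta_0}$, we find that the coefficient of $Q^{p-1}$ in $[S]^{\circ p}$ vanishes. But by Lemma 2.3, the restriction of $[S]^{\circ p}$ to $F$ is
$$
(x^{r-1})^p=(-Q)^{p-1}x^{r-1}.
$$
This is a contradiction. ∎

**2.5. Proof of Theorem 2.1 a).** Over a $\mathbf Q$-algebra we have the usual product. If $R$ is not a $\mathbf Q$-algebra, some prime $p$ lies in a maximal ideal of $R$, and a quantum product over $R$ would give one over the residue field. So it suffices to verify the assumptions of Proposition 2.4 for every $p$.

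Let $E_i$ be the exceptional divisors, $\gamma_i$ the classes of lines in them, and $f$ the class of a general fiber of $V\to Y$. Let $h$ be the pullback of $c_1(\mathcal O_W(1))$. Take
$$
r=n,\qquad F=E_1,\qquad \gamma=\gamma_1,\qquad \ell=f-\gamma_1,\qquad h'=E_1 .
$$
The inequality $p(r-3)>n-3$ and condition (b) are clear.

An irreducible curve contracted by $V\to Y$ has class $f$, $f-\gamma_i$, or a positive multiple of some $\gamma_i$. Thus every effective class with zero image in $Y$ has the form
$$
\beta=df-\sum m_i\gamma_i,\qquad \sum\max(m_i,0)\le d, \tag{5}
$$
where $d=(h,\beta)$ and $m_i=(E_i,\beta)$.

The only effective cycle of class $\ell$ is the strict transform $S$ of the fiber through the first point. It has normal bundle $\mathcal O(-1)^{n-1}$ and meets $E_1$ transversally in one point. This is (a).

Finally, let $0\ne\beta\le\beta_0=pf-\gamma_1$ be divisible by $p$. Both $\beta$ and $\beta_0-\beta$ satisfy (5), so $d=0$ or $d=p$. If $d=0$, then all $m_i\le0$, and some $m_i\le-p$. Inequality (5) for $\beta_0-\beta$ then gives $p+1\le p$, which is false. If $d=p$, the same inequality gives $m_1\ge1$ and $m_i\ge0$ for all $i$. Since $p$ divides $m_1$, inequality (5) for $\beta$ forces $\beta=p\ell$. This is (c). ∎

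**2.6. Proof of Theorem 2.1 b).** Choose general very ample divisors $D_1,\dots,D_{n-1}$ on $X$. Their intersections are smooth, transversal and connected. In the first two blow-ups below, strict transforms of divisors keep their names.

Let $X_1$ be the blow-up of $X$ along $D_1\cap D_2$, with exceptional divisor $E_1$. On $X_1$ the divisors $D_1$ and $D_2$ are disjoint. Let $X_2$ be the blow-up of $X_1$ along the surface
$$
C=D_1\cap D_3\cap\dots\cap D_{n-1},
$$
with exceptional divisor $E_2$. Then $D_2\cap E_2=\emptyset$.

The surface $C$ is a divisor in the threefold $D_3\cap\dots\cap D_{n-1}\subset X_1$, so the second blow-up does not change this threefold. Hence
$$
S_2=E_1\cap D_3\cap\dots\cap D_{n-1}\subset X_2
$$
is a ruled surface over the curve $D_1\cap\dots\cap D_{n-1}\subset X$. For the class $\ell$ of a ruling we have
$$
(E_1,\ell)=-1,\qquad (D_i,\ell)=-1\ \ (i\ge3),\qquad (E_2,\ell)=(D_2,\ell)=1 .
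$$
In particular, a ruling has normal bundle $\mathcal O\oplus\mathcal O(-1)^{n-2}$.

Let $V$ be the blow-up of $X_2$ along one ruling $Z$, with $E,F,\gamma$ as in Lemma 2.3. Thus $r=n-1$. We keep the letter $\ell$ for the class in $V$ of a ruling different from $Z$. Let $h,h'$ be the pullbacks of $D_2,E_2$. Condition (b) holds. The inequality $p(n-4)>n-3$ holds unless $n=5$ and $p=2$.

*Condition (c).* Let $t_i$ be local equations of the $D_i$ on $X$. The ideal sheaf $(t_1,t_2t_3,\dots,t_2t_{n-1})$ generates $I_{E_1}I_C$ on $X_1$, and $\mathcal O(-E_1-E_2)$ on $X_2$. Therefore $N=-E_1-E_2$ is nonnegative on curves contracted by $X_2\to X$.

The class $\beta_0$ has zero image in $X$, and $(N,\beta_0)=0$. So every component $\Gamma$ of an effective cycle of class $\le\beta_0$ is contracted by $V\to X$ and satisfies $(N,\Gamma)=0$. We claim that
$$
[\Gamma]=a\ell+b\gamma,\qquad a,b\ge0. \tag{6}
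$$

If $\Gamma$ is contracted by $V\to X_2$, this is clear. Otherwise let $\Gamma_2$ be its image in $X_2$. This curve is not contracted by $X_2\to X_1$, for then $N$ would be positive on it. So it maps onto a fiber of $E_1$, and $(E_1,\Gamma_2)<0$. For $i\ge3$ we get
$$
(D_i,\Gamma_2)=-(E_2,\Gamma_2)=(E_1,\Gamma_2)<0 .
$$
Hence $\Gamma_2$ lies in $S_2$, and it is a ruling.

If $\Gamma_2\ne Z$, then $[\Gamma]=\ell$. If $\Gamma_2=Z$, then $[\Gamma]=a\ell+b\gamma$ with $a>0$ and $b=-(E,\Gamma)$. Here $b\ge0$, because the conormal bundle of $Z$ is globally generated. This proves (6).

Thus a class $\beta\le\beta_0$ equals $a\ell+b\gamma$ with $0\le a\le p$ and $0\le b<p$. Since $a=(h,\beta)$ and $b=-(E,\beta)$, condition (c) follows.

*Condition (a).* Let $G_1,\dots,G_{n-2}\subset V$ be the strict transforms of $E_1,D_3,\dots,D_{n-1}$. They meet transversally along the strict transform $S\cong S_2$, and
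$$
(G_i,\ell)=-1,\qquad G_i|_F=x .
$$
By (6), an effective cycle of class $\ell$ is a reduced irreducible curve. It lies in every $G_i$ and is contracted by $V\to X$, so it is a ruling of $S$. Its normal bundle is $\mathcal O\oplus\mathcal O(-1)^{n-2}$, and $[S]|_F=x^{n-2}$.

All assumptions of Proposition 2.4 hold, and the theorem follows. ∎

## §3. Complements

**3.1. The prime $2$ by hand.** As a check, we compute one of the usual correlators. Let $V$ be the blow-up of $\mathbf P^1\times Y$ at a point, where $\dim Y=3$. We use the notation of 2.5, with $h$ pulled back from $\mathbf P^1$. Square brackets denote the cohomology classes of curves, so that $E^3=[\gamma]$ and $[\ell]=[f]-[\gamma]$.

Put $\beta=2\ell+\gamma$. Stable maps of this class land in $E\cup S$. Hence the evaluation map sends the virtual class of $\overline M_{0,1}(V,\beta)$ to $\theta E$ for some $\theta\in\mathbf Q$.

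The operation $*_{2\ell}$ vanishes, since $\overline M_{0,0}(V,2\ell)$ has negative virtual dimension. The operators $h*_\gamma$ and $E*_f$ vanish by the divisor axiom. Also $h*_f[f]=0$, since this class has degree $2$ and is supported on a general fiber.

The coefficient of $q^f$ in $h*(E*E^2)=(h*E)*E^2$, together with (4), gives
$$
h*_f[\gamma]=[\ell]*_\gamma E^2=-E^2 .
$$
The coefficient of $q^\beta$ in $(h*h)*E=h*(h*E)$ then gives
$$
4\theta E^2=h*_f[\ell]=E^2 .
$$
Consequently $\langle E,E,[\ell]\rangle_{2\ell+\gamma}=\theta=1/4$.

**3.2. The axioms actually needed.** Theorem 2.1 a) remains true without (S), and with (N) imposed only for the two classes $\ell$ and $\gamma$.

Indeed, write $E=E_1$. The operators $E*_{b\gamma}$ vanish for $b\ge2$, because they lower the degree by more than $n$. By (4), $[\gamma]=\pm E^{\circ(n-1)}$, and
$$
E\circ[f]=E\circ[pt]=0,\qquad E\circ[\gamma]=QE-[pt].
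$$
It follows that
$$
E\circ[\ell]^{\circ p}=(-1)^pQ^{p-1}(QE-[pt]).
$$
On the other hand, the identity $q^{p\ell}[S]^{*p}=0$ in the proof of Proposition 2.4 says that $[\ell]^{\circ p}\equiv0$ modulo $Q^p$. These two statements are incompatible.

**3.3. Consequences.** Suppose that the spaces $\overline M_{0,3}(V,\beta)$ are given integral homology classes of the expected dimension, equal to the fundamental classes in the regular case. This is the kind of refinement sought in [FO] and [BX]. On the manifolds of Theorem 2.1, the resulting correlators cannot both define a commutative Frobenius algebra with identity $1$ and satisfy the divisor axiom. No other property of the construction enters this conclusion.

For the usual correlators, the proof also locates the denominators, since it involves only classes $\le\beta_0$. In the situation of Theorem 2.1 a), every prime $p$ divides the denominator of a three-point correlator of some class $\beta\le pf-\gamma_1$.

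**3.4. The remaining cases.** By Corollary 2.2 and the semipositive theory, questions (i) and (ii) have affirmative answers for all projective manifolds of dimension $n$ exactly when $n\le3$.

The birational statement is less complete. In dimension four, our examples are all ruled, and we do not know whether every birational class contains one. In dimension five, Theorem 2.1 b) leaves the prime $2$ undecided.
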